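\documentclass[12pt]{article}
\usepackage[totalheight = 23cm, totalwidth = 17cm]{geometry}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lim}{\mathop{\rm Lim}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\bf{\Large Non-perturbative branon stabilization\\[2mm] for any number of fermion flavours}}

\vspace{1cm}

{\bf Abstract}

\end{center}

\noindent
Fermions living on a 3-brane in a Gaussian warped bulk have been argued, at one loop, to stabilize its position
provided that the number of flavours lies between 237 and 255. We study the same model on a lattice, without any loop
expansion, and prove that one flavour is enough and that there is no upper bound. This holds for all fermion masses
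and all strengths of the warping, and also for the Randall-Sundrum warp factor. Above an explicit number of flavours,
the brane sits on the maximum of the warp factor and the branon is massive. Below it, for weak warping and massless
fermions, the brane chooses one of two sharply defined positions and the branon is again massive. We also show that
one light massive flavour holds the brane when the Jacobian responsible for the original effect is removed.
As in the original model, the cut off is fixed in the brane coordinates.

\vspace{1cm}

{\it Introduction.}
Branons are the quanta of the transverse position of a brane \cite{branons}. In a warped bulk, the tension $f^4$
drives the brane away from the maximum of the warp factor, and Alexandre and Yawitch proposed that fermions on the brane
can stop this runaway \cite{AY}. They computed the one-loop potential for a Gaussian warp factor of width $1/m$,
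and found a consistent picture for 237 to 255 flavours, with $a=m^2/f^2$ between 0.25 and 0.32.
Their upper bound keeps the one-loop logarithms real, and their lower bound keeps the branon amplitude and mass below $f$.
They interpreted the region between the two minima of the potential as a fat brane, and left the
Randall-Sundrum warp factor \cite{RS} as an open problem. Later studies dealt with the dressing of matter by branons
in a flat bulk \cite{AY2}, and with the smoothing of the Randall-Sundrum cusp by the renormalization group \cite{cusp}.
We know of no subsequent improvement of the range of flavours.\\
In this article we keep the two-derivative action and the measure of \cite{AY}, and control the full path integral.
We prove that the brane is localized for every number $N\ge1$ of Dirac fermions, uniformly in the volume,
whereas the path integral does not exist for $N=0$. We then locate the brane and bound the branon mass from below.
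The key observation is that the fermion determinant, although non-local, is monotonic in the distance of each point
of the brane from the centre. The theory can therefore be compared with ordinary ferromagnets,
using the FKG property of the absolute value of the field (see \cite{LO} for this property).\\
One assumption should be stated from the start. As in \cite{AY}, the cut off applies to the momenta conjugate to the
coordinates $x^\mu$. If it is fixed in proper distance instead, brane fields only renormalize the tension,
as shown by Goldberger and Rothstein \cite{GR}, and they give no stabilization. Our results concern the former theory.

{\it Regularized action for the branon field.}
The Euclidean bulk metric is $e^{2\sigma(y)}dx^2+dy^2$, and the brane lies at $y=Y(x)$. With $z=mY$,
we treat together the Gaussian and Randall-Sundrum cases,
\be
\sigma=-\frac{z^2}{2}\qquad\mbox{and}\qquad\sigma=-|z|,
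\ee
and we write $\Omega=e^\sigma\le1$. The action, for $\phi=f^2Y$ and fermion masses $\tilde m_i\ge0$, is
\be\label{action}
\int d^4x\left\{\frac{\Omega^2}{2}(\partial\phi)^2+f^4\Omega^4
+\sum_{i=1}^N\ol\psi_i\,\Omega^{3/2}\left(\gamma^\mu\partial_\mu+\tilde m_i\Omega\right)\Omega^{3/2}\psi_i\right\}.
\ee
The fermion term is the Dirac action, spin connection included, for the metric $\Omega^2dx^2$. For constant $Y$ it is the one
used in \cite{AY}. Terms of higher order in $\partial Y$ are dropped, and eq.(\ref{action}) defines the model.\\
We use a periodic lattice with spacing $\ell$ and $V=L^4$ sites, where $L$ is even, and we measure distances in units of $\ell$.
Let
\be
\lambda=(f\ell)^4,\qquad\eps=\frac{m}{\ell f^2}=\frac{\sqrt a}{\lambda^{1/4}},\qquad b_i=(\ell\tilde m_i)^2,
\qquad s=\eps u=\int_0^ze^{\sigma}dz'.
\ee
The field $u$ is the canonically normalized branon, and $|s|<s_\infty\le\sqrt{\pi/2}$. Its kinetic term is discretized as
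$\frac12\sum(u_x-u_y)^2$, with a sum over bonds. The fermions are antiperiodic, and $\gamma^\mu\partial_\mu$ is replaced by
$D=i\gamma^\mu p_\mu$ with $|p_\mu|<\pi$. This is a sharp momentum cut off, which produces no doublers \cite{SLAC}.\\
The measure is $\prod_xd\phi\,d\ol\psi\,d\psi$. Each flavour has four components, so the factors $\Omega^{3/2}$ contribute
$\Omega_x^{12}$ to its determinant at each site, while $d\phi\propto du/\Omega$.
Integrating out the fermions thus leaves the translation-invariant weight $e^{-S}\prod_xdu_x$, with
\be\label{S}
S=\frac12\sum_{\rm bonds}(u_x-u_y)^2+\sum_xW(s_x)-F,\qquad W=\lambda\Omega^4-\nu\sigma,\qquad\nu=12N-1,
\ee
\be
F=\sum_{i=1}^N\ln\det\left(1+D^{-1}\sqrt{b_i}\,\Omega\right).
\ee
We denote its integral by $Z$, and normalized averages by $\la\cdots\ra$.\\
The lattice has as many modes as the ball $|p|<f$ used in \cite{AY} if $\lambda=32\pi^2$. For this value and the Gaussian
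warp factor,
\be\label{match}
\frac{W}{\lambda}=e^{-2a\xi^2}+(12N-1)\frac{a\xi^2}{64\pi^2},\qquad\xi=\frac{\phi}{f}.
\ee
This is the part of the one-loop potential from which \cite{AY} obtain the minima, with $12N$ in place of $3N$.
The trace in that work does not include the spinor index, so its window corresponds to $60\le N\le63$ Dirac fermions.
Our arguments hold for any $\lambda>0$ and any real $\nu>0$, and hence for either way of counting.

{\it Fermion determinant.}
Let $g_L=V^{-1}\sum_p1/p^2$, where the sum runs over the fermion momenta, and let $g_\infty$ be its limit. Let
$g'_L=V^{-1}\sum_{p\ne0}1/\hat p^2$, where the sum runs over the boson momenta and $\hat p^2=\sum_\mu(2-2\cos p_\mu)$.
In four dimensions both are bounded uniformly in $L$, and we call $g$ a common bound.\\
Consider one flavour with $b>0$, and the positive diagonal matrix $M=\sqrt b\,\Omega$.
The matrix $K=M^{-1/2}DM^{-1/2}$ is anti-Hermitian and anticommutes with $\gamma_5$. Its eigenvalues come in pairs $\pm ik$,
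so $\det(D+M)=\det M\det(1+K)$ is positive, for every configuration of the brane.
The Hermitian part of $(1+K)^{-1}$ is $(1+K^\dagger K)^{-1}$, and therefore
\be
\frac{\partial}{\partial\sigma_x}\ln\det(D+M)=M_x\tr\left[\left(M+D^\dagger M^{-1}D\right)^{-1}\right]_{xx},
\ee
where the trace is over spinor indices. The matrix in square brackets is positive. It is bounded above by $M^{-1}$,
and also by $\sqrt b\,(D^\dagger D)^{-1}$, because $M^{-1}\ge1/\sqrt b$. Summing over flavours gives
\be\label{mono}
0\le\frac{\partial F}{\partial\sigma_x}\le\kappa\equiv4\sum_{i=1}^N\min(1,gb_i).
\ee
In particular, $F$ depends only on the moduli $|u_x|$, and is non-increasing in each of them.\\
For any matrix $A$, the inequality $|1+\alpha|^2\le e^{2{\rm Re}\,\alpha+|\alpha|^2}$ for its eigenvalues, together with Schur's
inequality $\sum|\alpha|^2\le{\rm Tr}A^\dagger A$, gives $\ln|\det(1+A)|\le{\rm Re\,Tr}A+\frac12{\rm Tr}A^\dagger A$.
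We apply this to the traceless matrix $A=D^{-1}M$. Since $F\to0$ when $\Omega\to0$, we obtain
\be\label{Fbounds}
0\le F\le2g_L\sum_ib_i\sum_x\Omega_x^2,\qquad\mbox{while}\qquad
F=2\sum_{i,p}\ln\left(1+\frac{b_i\Omega^2}{p^2}\right)\mbox{ for constant }\Omega.
\ee

{\it Stabilization for any number of flavours.}
If $N=0$, the weight (\ref{S}) is $\prod_xdY_x$ times a function bounded below by a positive constant, because $u$ and $\Omega$ are bounded.
Hence $Z=\infty$, and the brane escapes even in finite volume.\\
For $N\ge1$ we introduce $q=-s\,d\sigma/ds$, which equals $|sz|/\Omega$ in the Gaussian case and $|s|/\Omega$ in the
Randall-Sundrum case. It satisfies
\be\label{q}
sW'(s)=(\nu-4\lambda\Omega^4)\,q,\qquad q\ge\Omega^{-1}-1,\qquad q\ge s^2,\qquad\Omega^4q\le\frac14.
\ee
In the Gaussian case, the inequalities follow from $|sz|\ge\int_0^{|z|}te^{-t^2/2}dt=1-\Omega$, from $|s|\le|z|$,
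and from $z^2e^{-3z^2/2}\le2/(3e)$. In the Randall-Sundrum case they follow from $|s|=1-\Omega$.\\
Since $\nu>0$, the weight vanishes at $|s_x|=s_\infty$, and an integration by parts gives $\la u_x\,\partial S/\partial u_x\ra=1$.
This step only requires $\sigma$ to be locally Lipschitz, so the Randall-Sundrum cusp causes no difficulty. Averaging over $x$, we find
\be
1=\sum_\mu\left\la(u_{x+\hat\mu}-u_x)^2\right\ra
+\left\la\left(\nu-4\lambda\Omega_x^4+\frac{\partial F}{\partial\sigma_x}\right)q_x\right\ra\ \ge\ \nu\la q_x\ra-\lambda,
\ee
where eqs.(\ref{mono}) and (\ref{q}) were used. This leads to our first result:
\be\label{main}
\left\la e^{-\sigma(Y_x)}\right\ra\le1+\frac{1+\lambda}{12N-1}\qquad\mbox{for every }N\ge1,
\ee
for all $L$, all $a>0$ and all fermion masses. The probability that $|Y_x|>y$ is at most $e^{\sigma(y)}$ times the
right-hand side, so the position of the brane has Gaussian or exponential tails. Infinite-volume limits therefore exist along
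subsequences, and they obey the same bound. The exact weight is positive for every $N$, so the upper bound on $N$ found at one loop
has no counterpart here.

{\it Comparison of ferromagnets.}
To find where the brane sits, we use the following fact. Consider a weight
\be\label{ferro}
\exp\Big(\sum_{\rm bonds}u_xu_y+\sum_xh_xu_x\Big)\prod_x\rho_x(u_x)\,du_x,
\ee
with $h_x\ge0$ and even $\rho_x\ge0$. {\it Multiplying it by a function $\Phi\ge0$ of the moduli $r_x=|u_x|$, non-increasing in each
of them, can only lower $\la u_x\ra$, $\la u_xu_y\ra$, and the average of any non-decreasing function of the moduli.
A non-decreasing $\Phi$ can only raise them.}\\
Indeed, for fixed moduli the signs $\tau_x$ form an Ising model with couplings $r_xr_y$, fields $h_xr_x$ and partition function $Z_I(r)$.
The Griffiths inequalities \cite{griffiths} state that, for products $\tau_A,\tau_B$ of spins,
$\la\tau_A\ra_r\ge0$ and $\la\tau_A\tau_B\ra_r\ge\la\tau_A\ra_r\la\tau_B\ra_r$.
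They show that $r_x\la\tau_x\ra_r$ and $r_xr_y\la\tau_x\tau_y\ra_r$ are non-negative and non-decreasing in $r$.
They also show that $\partial^2\ln Z_I/\partial r_x\partial r_y\ge0$ for $x\ne y$, since this derivative is a combination of such
averages and covariances with non-negative coefficients. The FKG inequality \cite{FKG} states that, if the logarithm of a density
with respect to a product measure has non-negative mixed derivatives, non-decreasing functions are positively correlated.
Applied to the distribution of $r$, it gives the claim.

{\it Centred brane.}
Suppose that $\nu>4\lambda$, and put $\mu^2=\eps^2(\nu-4\lambda)$. By eq.(\ref{q}), $W(\eps u)-\mu^2u^2/2$ is non-decreasing in $|u|$.
The weight (\ref{S}) is then that of a free field of mass $\mu$, multiplied by $e^F$, by
$\prod_xe^{-W(s_x)+\mu^2u_x^2/2}$ and by the constraint $|s_x|<s_\infty$. All three factors are non-increasing in the moduli, and so
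\be\label{centred}
0\le\la u_xu_y\ra\le\left(-\Delta+\mu^2\right)^{-1}_{xy},\qquad
M_0^2\equiv\frac{\mu^2}{\ell^2}=m^2\left(\frac{12N-1}{\lambda}-4\right),
\ee
where $\Delta$ is the lattice Laplacian. This holds for all $L$, all $a$ and all fermion masses.
The brane is centred on the maximum of the warp factor, without long-range order, and the exact branon propagator decays at least as fast
as a free lattice propagator of mass $M_0$. For $\lambda=32\pi^2$, this covers every $N\ge106$.
For $\ell=1/f$, it covers every $N\ge1$, and one flavour gives $M_0^2=7m^2$.

{\it Displaced brane.}
We now consider weak warping. The symbol $\Lim$ denotes the upper limit $L\to\infty$ followed by the upper limit $a\to0$,
with the other dimensionless parameters fixed. We first derive an estimate valid for any $\nu\ge0$. Define
\be
W_-=W-2g_\infty\sum_ib_i\Omega^2,\qquad
W_+=W-2\sum_i\int_{|p_\mu|<\pi}\frac{d^4p}{(2\pi)^4}\ln\left(1+\frac{b_i\Omega^2}{p^2}\right),
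\ee
and let $Z_0$ be the integral of the kinetic factor alone over $|s_x|<s_\infty$.\\
With the kinetic factor alone and no constraint, the differences $u_x-u_0$ form a centred Gaussian vector, with variances at most $4g$.
If $Z'$ is its normalization, then $Z_0\le2s_\infty Z'/\eps$. To bound $Z$ from below, we choose $|s_1|<s_\infty$ and restrict the integral to
$|u_0-s_1/\eps|\le\eps^{-1/2}$ and $|u_x-u_0|\le\eps^{-1/2}$. For a centred Gaussian vector, the probability that all components lie in
symmetric intervals is at least the product of the individual probabilities \cite{sidak}. In the restricted region
$|s_x-s_1|\le2\sqrt\eps$, so eqs.(\ref{mono}) and (\ref{Fbounds}) give
\be
Z\ge2\eps^{-1/2}Z'\left(1-2e^{-1/(8g\eps)}\right)^Ve^{-V[W_+(s_1)+o(1)]},
\ee
where $o(1)$ vanishes in the double limit. On the other hand, eq.(\ref{Fbounds}) gives
$\la\exp\sum_xW_-(s_x)\ra\le e^{o(V)}Z_0/Z$. Jensen's inequality then leads to
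\be\label{free}
\Lim\,\la W_-(s_x)\ra\le\Lim\frac1V\ln\frac{Z_0}{Z}\le\inf_sW_+(s).
\ee
Take $0<\nu<4\lambda$ and, to begin with, massless fermions, so that $W_\pm=W$. The minima $\pm s_*$ of $W$, and the
corresponding curvature $M_*^2=\eps^2W''(s_*)/\ell^2$, are given by
\be\label{vac}
\Omega_*^4=\frac{\nu}{4\lambda},\qquad
M_*^2=16m^2\Omega_*^2\left(\frac{d\sigma}{dz}\right)^2_*.
\ee
In the Gaussian case $M_*^2=4m^2\sqrt{\nu/\lambda}\,\ln(4\lambda/\nu)$, which for $\lambda=32\pi^2$ is the expression found in \cite{AY}.
By eq.(\ref{free}), $|s_x|$ converges to $s_*$ in probability.\\
The massless theory is a nearest-neighbour ferromagnet on an even torus. It therefore satisfies the Gaussian domination bound \cite{FSS}
\be\label{GD}
\Big\la\exp\sum_ek_e(\nabla u)_e\Big\ra\le\exp\Big(\frac12\sum_ek_e^2\Big)
\ee
for any real numbers $k_e$ on the oriented bonds. As a consequence, the mean square of each non-zero Fourier mode is at most $1/\hat p^2$.
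If $\ol s$ is the volume average of $s_x$, this gives
\be\label{thin}
\left\la(s_x-\ol s)^2\right\ra\le g\eps^2,\qquad\Lim\left\la(|\ol s|-s_*)^2\right\ra=0.
\ee
The symmetry $Y\to-Y$ is thus spontaneously broken for small $a$. The brane lies at $+Y_*$ or at $-Y_*$,
and its fluctuations are smaller than the separation of these positions by a factor of order $\eps$.
In this regime it is not spread between the minima, contrary to the fat brane picture of \cite{AY}.\\
Now allow arbitrary masses, with $\nu+\kappa<4\lambda$. The weight (\ref{S}) is the massless weight with exponent $\nu$,
multiplied by the non-increasing function $e^F$. It is also the massless weight with exponent $\nu+\kappa$, multiplied by
$e^{F-\kappa\sum_x\sigma_x}$, which is non-decreasing by eq.(\ref{mono}). The massive theory therefore lies between two massless ones:
\be\label{sandwich}
\la u_xu_y\ra^{\rm massless}_{\nu+\kappa}\le\la u_xu_y\ra\le\la u_xu_y\ra^{\rm massless}_\nu,
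\ee
and similarly for the distribution of the moduli. Long-range order persists for small $a$, and in the double limit $\Omega_x^4$
is concentrated in the interval $[\nu/4\lambda,(\nu+\kappa)/4\lambda]$. For $\lambda=32\pi^2$, this covers $1\le N\le79$ with any masses,
since $\kappa\le4N$, and $1\le N\le105$ with light fermions.\\
At small $a$ these vacua have $|\phi|>f$, a region excluded in \cite{AY}. We do not need this restriction, because all amplitudes are
integrated over and nothing is expanded in $\phi/f$. The scale $M_*\propto m$ is far below the cut off.

{\it Mass gap for the displaced brane.}
In either vacuum the branon is the fluctuation of $|Y|$. We show that it is massive, for massless fermions and $0<\nu<4\lambda$.
Gaps in weakly coupled broken phases are traditionally obtained from cluster expansions \cite{GJS}. We use instead two copies of the system,
in the spirit of duplicate variables and cluster swapping \cite{swap}.\\
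Let $u,u'$ be independent copies, and put $v=(u-u')/\sqrt2$ and $w=(u+u')/\sqrt2$, so that $|v|,|w|<2/\eps$.
The kinetic terms of $v$ and $w$ separate, and the potential $W(s)+W(s')$ is even in each of them.
For fixed moduli, the signs of $v$ and of $w$ thus form two independent Ising models.
Following \cite{ES}, we declare a bond $xy$ to be $v$-open with probability $1-e^{-2v_xv_y}$ if $v_xv_y>0$, and closed otherwise,
and we do the same for $w$. Given the moduli and the bonds, the signs of the open clusters are independent and uniformly distributed.
If $O$ is an even function with $|O|\le1$, then $O(u_x)-O(u'_x)$ is odd in $v_x$ and odd in $w_x$. Hence
\be\label{both}
\left|\la O(u_0)O(u_x)\ra-\la O\ra^2\right|\le2\,{\rm Prob}\left(0\mbox{ is joined to }x\mbox{ by a }v\mbox{-open and by a }w\mbox{-open path}\right).
\ee
Fix $\eta<\min(s_*/2,s_\infty-s_*)$ such that $W''\ge W''(s_*)/2$ for $|s-s_*|\le\eta$. Define $\theta>0$ by
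$2\cosh\theta-2=\mu_1^2\equiv\eps^2W''(s_*)/2$, so that $\theta\simeq\ell M_*/\sqrt2$.
Let $R$ be the integer part of $\eps^{-3/2}$, and take $L$ to be a large multiple of $4R$. Distances are measured in the maximum norm.
We divide the torus into boxes $B$ of $R^4$ sites, and call $\hat B$ the set of sites within a distance $R$ of $B$.\\
A box is {\it regular} if, throughout $\hat B$, each copy has a constant sign and satisfies $||s|-s_*|<\eta$.
It is of type $v$ if the two signs agree, in which case $v$ is the small field, and of type $w$ otherwise.
It is {\it safe} if it is regular and no open path of its own type joins $B$ to the boundary of $\hat B$.
A box can fail to be safe in two ways.
\begin{itemize}

\item {\it The box is regular, but is crossed.} By symmetry we consider type $v$. We condition on $w$, on $v$ outside the interior of $\hat B$,
and on regularity, which confines each interior $v_x$ to a symmetric interval. On this interval the potential is even in $v_x$,
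with second derivative at least $\mu_1^2$. Along an open path $v$ has a constant sign. The probability of a crossing with $v>0$ is a
non-decreasing function of $v$, so by the FKG inequality it can only grow if all boundary values are raised to $2/\eps$.
Crossings with $v<0$ obey the same bound.

With these boundary values the weight has the form (\ref{ferro}), and $\la v_y\ra$ is at most the mean of a free field of mass $\mu_1$.
Taking the origin at the centre of $B$, the maximum principle gives, for $y$ in $B$ or next to it,
\be
\left\la|v_y|\,{\bf 1}_{y\leftrightarrow\partial\hat B}\right\ra=\la v_y\ra
\le\frac2\eps\sum_{j=1}^4\frac{\cosh\theta y_j}{\cosh[\theta(3R-1)/2]}\le\frac{16}{\eps}e^{-\theta(R-1)}.
\ee
A crossing starts with one of at most $8R^4$ bonds $xy$, and continues from $y$ without using this bond again.
Given all other variables, this bond is open with probability at most $4|v_y|/\eps$.
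The probability of a crossing is thus at most a constant times $R^4\eps^{-2}e^{-\theta R}$. For small $\eps$ this is less than
$e^{-\theta R/2}$, both types included, since $\theta R$ is of order $\eps^{-1/2}$. The bound is uniform in the conditioning, so $k$ boxes with
disjoint $\hat B$ all fail in this way with probability at most $e^{-k\theta R/2}$.

\item {\it The box is not regular.} Let $n=\lceil1/\eps\rceil$. For one of the copies, $\hat B$ then contains either
{\it (i)} a straight segment of $n$ bonds, all of whose sites have $||s|-s_*|\ge\eta/2$, or
{\it (ii)} a straight segment of at most $n$ bonds, between the ends of which $s$ changes by at least $\eta/2$.
To see this, start a segment from a site with $||s|-s_*|\ge\eta$. If there is no such site, take a bond across which the sign changes.

For {\it (i)} we use the chessboard estimate \cite{FILS}: if a single-site event occurs at all $V$ sites with probability $P$,
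it occurs at $j$ given sites with probability at most $P^{j/V}$. On our event $W\ge W(s_*)+2c$ for some $c>0$, so eq.(\ref{free}) gives
$P\le e^{-cV}$ for small $\eps$ and large $L$. Hence $k$ given disjoint segments of kind {\it (i)} have probability at most $e^{-ckn}$.
For {\it (ii)} we use eq.(\ref{GD}), with $k_e=\eta/(2\eps n)$ along the segments. Then $k$ given disjoint oriented segments have
probability at most $\exp[-k\eta^2/(8\eps^2n)]$.

The number of segments in a box grows only as a power of $1/\eps$, and at least a quarter of the boxes share the same copy and the same kind.
Therefore $k$ boxes with disjoint $\hat B$ are all irregular with probability at most $e^{-c'k/\eps}$, for some $c'>0$ independent of $\eps$.

\end{itemize}
Among any $k$ boxes, at least $k/4^4$ have disjoint $\hat B$, and at least half of these fail in the same way if all are unsafe.
Since $1/\eps\gg\theta R\gg1$, any $k$ given boxes are all unsafe with probability at most $e^{-c_1\theta Rk}$, where $c_1>0$ is a pure number.\\
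Call two boxes adjacent if they touch, even at a corner. Let $C$ consist of the box containing the origin and of all unsafe boxes
joined to it by a chain of adjacent unsafe boxes. Suppose that $|x|\ge100R$ and that $C$ has fewer than $|x|/(10R)$ boxes.
Then $C$ and its surroundings lie within a distance $|x|/2$ of the origin, where the torus is identical to the infinite lattice.
Kesten's lemma \cite{timar} states that the exterior boundary of $C$, made of the boxes adjacent to $C$ which can be reached from
infinity without meeting $C$, is connected. These boxes are safe. They all have the same type, because the sets $\hat B$ of
adjacent boxes overlap. Any path from $0$ to $x$ enters one of them and then leaves its $\hat B$, so no open path of that type exists.\\
The event in eq.(\ref{both}) therefore requires $C$ to have $k\ge|x|/(10R)$ boxes. There are at most $c_2^k$ such sets,
with $c_2$ a pure number, and each has probability at most $e^{-c_1\theta R(k-1)}$. Summing over $k$, we conclude that, for small $a$ and large $L$,
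\be\label{gap}
\left|\la O(u_0)O(u_x)\ra-\la O\ra^2\right|\le2e^{-c_0M_*\ell|x|}\qquad\mbox{for }|x|\ge100R,
\ee
where $c_0>0$ does not depend on $N$, $\lambda$, $a$ or $L$. The branon mass is thus at least a fixed fraction of $M_*$.

{\it Role of the measure.}
The term $-\nu\sigma$ in eq.(\ref{S}) is a Jacobian, and one may wonder whether stabilization depends on it.
We therefore take the measure to be flat in the canonical fields $u$ and $\Omega^{3/2}\psi$, which amounts to setting $\nu=0$.
Without massive fermions, eq.(\ref{free}) gives $\Lim\la\Omega^4\ra=0$, and the brane moves to infinity in units of $1/m$.\\
With at least one massive flavour, the fixed cut off generates a term in $\Omega^2$, as was noticed for scalars in \cite{GR}. We have
\be
W_-=\lambda\left(\Omega^2-\Omega_c^2\right)^2-\lambda\Omega_c^4,\qquad\Omega_c^2=\frac{g_\infty}{\lambda}\sum_ib_i,
\ee
and we assume the fermions to be light enough that $\Omega_c<1$. The Brillouin zone lies in the ball $|p|\le2\pi$, and
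$y-\ln(1+y)\le y^2/(1+y)$ for $y\ge0$, so that
\be
2\int\frac{d^4p}{(2\pi)^4}\left[\frac{t}{p^2}-\ln\left(1+\frac{t}{p^2}\right)\right]\le\frac{t^2}{8\pi^2}\ln\left(1+\frac{4\pi^2}{t}\right).
\ee
With $t=b_i\Omega_c^2$, this bounds $W_+-W_-$ at $\Omega_c$, and eq.(\ref{free}) becomes
\be\label{canonical}
\Lim\left\la\left(\frac{\Omega_x^2}{\Omega_c^2}-1\right)^2\right\ra\le\frac{1}{8\pi^2\lambda}\sum_{b_i>0}b_i^2\ln\left(1+\frac{4\pi^2}{b_i\Omega_c^2}\right).
\ee
The right-hand side tends to zero with the fermion masses. A single light massive flavour therefore holds the brane at the finite
distance where $e^{\sigma}=\Omega_c$, with small relative fluctuations of the warp factor, and no Jacobian is needed.

{\it Conclusion.}
We have replaced the one-loop window of \cite{AY} by the optimal condition $N\ge1$. The bound (\ref{main}) includes all branon and
fermion loops, holds for all masses and all $a$, and applies equally to the Randall-Sundrum warp factor.
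For $12N-1>4\lambda$ the brane is centred and the branon is massive, eq.(\ref{centred}).
For $12N-1<4\lambda$, massless fermions and small $a$, the brane is displaced and thin, eq.(\ref{thin}), and the branon is again massive,
eq.(\ref{gap}). The threshold between the two phases is therefore sharp in this limit.
With the cut off of \cite{AY}, the ratio $4\lambda=128\pi^2$ is irrational, so every $N\ge1$ falls in one of the two cases.\\
For massive fermions, we have proved localization and long-range order in the displaced phase, but not a mass gap,
and we have not identified the phase in the strip $\nu\le4\lambda\le\nu+\kappa$.
We have also kept the two-derivative action. The neglected terms involve $e^{-2\sigma}(\partial Y)^2=(\nabla u)^2/(\lambda\Omega^4)$,
which is of order $4/(12N-1)$ in the displaced vacuum, so they could change the numerical values for the smallest $N$.
Including the full Nambu-Goto action would be the natural next step.

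\end{document}
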